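# Relaxation time of a dephased tight-binding chain with a linear defect, beyond the kinetic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tight-binding ring of $N$ sites with hopping $C$ and one on-site defect of strength $\epsilon$, subject to local dephasing at rate $\gamma$. Das, Gambassi, Iubini and Lepri recently obtained a relaxation rate proportional to $\epsilon^{-2}$ from an approximate kinetic equation. For the full Lindblad equation, we prove that the relaxation time is the larger of two explicit times: the escape time $\epsilon^2/(4\gamma C^2)$ from the defect, and a diffusion time that depends on the resistance of the defect. The relative error is $O(1/N+C/(\gamma N+|\epsilon|))$, uniformly in all parameters. In long rings the $\epsilon^{-2}$ law therefore holds only above the threshold $|\epsilon|=\sqrt2\,\gamma N/\pi$. We also compute the large deviations of the activity of the kinetic model as $N\to\infty$. The first-order dynamical phase transition conjectured for infinite defect strength occurs, in this limit, for every $\epsilon\neq0$, and we locate it exactly.

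## I. INTRODUCTION

How quickly a system forgets its initial state is a basic question of nonequilibrium statistical mechanics. Tight-binding chains with local dephasing are among the few quantum models for which it can be answered in detail. In a homogeneous chain the noise turns ballistic motion into diffusion [2]. The spectrum of the Lindblad generator is known exactly, and the relaxation time of a long ring grows as the square of its length [3–5].

A single on-site defect destroys the structure on which these solutions rest. Its effect on the unitary dynamics is well understood [6–8], but in the presence of dephasing one usually resorts to one of two approximations. For weak noise, coherences between energy eigenstates are dropped, which leaves a kinetic equation for the mode populations [1,9]. For strong noise, coherences between sites are eliminated, which leaves a nearest-neighbor random walk with Lorentzian rates [10–12]. Diffusion in noisy disordered lattices has also been established rigorously [13]. To our knowledge, no previous work gives the relaxation time of the defective ring with a controlled error.

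The work closest to ours is that of Das, Gambassi, Iubini and Lepri [1]. Within the kinetic approximation, they computed the relaxation rate for three sites and found numerically that it decays as $\epsilon^{-2}$ in larger rings. They also studied the number of jumps between modes. Its large-deviation function showed a sharp crossover, and they conjectured a dynamical phase transition at $\epsilon=\infty$. Three questions remain. When does the $\epsilon^{-2}$ law hold for the actual dynamics? What replaces it when it fails? Is the crossover a true transition?

We answer these questions for the linear defect. We first reduce the Lindblad gap to the gap of a classical Markov chain, with a bounded additive error in $\gamma$ times the relaxation time. We then estimate that gap by a variational principle for currents, in which the defect appears as a trap for even modes and as a resistor for odd modes. The description of dephasing by random position measurements is known [12,14], and the variational tools are adapted from electrical networks and Markov processes [15,16].

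Section II recalls the spectral properties of the chain. Section III states and proves the formula for the relaxation time. Section IV treats the large deviations, and Section V gives our conclusions. Three calculations are deferred to the Appendices.

## II. TIGHT-BINDING CHAIN WITH LINEAR DEFECT

We consider a ring of $N\ge3$ sites with Hamiltonian

$$H=-C\sum_{n\in\mathbb Z_N}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)-\epsilon\,|0\rangle\langle0| ,\tag{1}$$

where $C>0$ and $\epsilon$ is real. It commutes with the reflection $n\to-n$. The defect has rank one, so the eigenvalues interlace with those of the clean ring, and at most one lies outside the band $[-2C,2C]$. For $\epsilon\ne0$ the spectrum is simple.

We keep $C$ in the statements of results and set $C=1$ in all derivations. The letter $c$ denotes positive numerical constants, which may change from line to line. **These constants, and those implied by $O(\cdot)$, do not depend on $N$, $\gamma$, $\epsilon$ or $C$.**

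On the infinite chain with $\epsilon\neq0$ there is one bound state [6,8]. Its energy satisfies $|E_{\rm loc}|=\sqrt{\epsilon^2+4C^2}$, and its profile is $|\xi^{\rm loc}_n|^2=\tanh\kappa\;e^{-2\kappa|n|}$, with $|\epsilon|=2C\sinh\kappa$. Its inverse participation ratio is

$$\mathcal I=\sum_n|\xi_n^{\rm loc}|^4=\frac{|\epsilon|\,(\epsilon^2+2C^2)}{(\epsilon^2+4C^2)^{3/2}} .\tag{2}$$

Let $d\eta_{\rm sc}=\sqrt{4-E^2}\,dE/2\pi$ be the semicircle law on $[-2,2]$. On the infinite chain, the Green function at the defect equals $-1/(\epsilon+\mathrm i\sqrt{4-E^2})$ just above the band. The spectral measure of $|0\rangle$ is therefore

$$d\eta_0=w\,\delta_{E_{\rm loc}}+\frac{2\,d\eta_{\rm sc}}{\epsilon^2+4-E^2},\qquad w=\frac{|\epsilon|}{\sqrt{\epsilon^2+4}} .\tag{3}$$

On a ring we again write $\eta_0$ for the spectral measure of $|0\rangle$, and $w$ for its mass outside the band. In both geometries $\int(E+\epsilon)^2d\eta_0=\|(H+\epsilon)|0\rangle\|^2=2$. Hence

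$$1-w\le\frac{2}{(|\epsilon|-2)^2}\qquad\text{for }|\epsilon|>2 .\tag{4}$$

## III. DYNAMICS WITH DEPHASING

### A. Relaxation time

In the protocol of Ref. [1], at the times of a Poisson process of rate $\beta$, a random site receives a uniformly distributed phase. On average, each off-diagonal element of the density matrix is then erased at rate $\gamma=2\beta/N$. The averaged state obeys exactly the Lindblad equation

$$\dot\rho=\mathcal L\rho=-\mathrm i\mathcal A\rho-\gamma(1-\Pi)\rho ,\tag{5}$$

where $\mathcal A\rho=[H,\rho]$ and $\Pi$ keeps the diagonal in the site basis. We define the relaxation time $\tau$ by $1/\tau=\min(-\mathrm{Re}\,z)$, the minimum being over the eigenvalues $z$ of $\mathcal L$ on traceless matrices.

Two time scales enter the result,

$$\tau_{\rm trap}=\frac{\epsilon^2}{4\gamma C^2},\qquad \tau_{\rm diff}=\frac{\gamma N^2}{2C^2\theta^2}.\tag{6}$$

Here $\theta=\theta(\ell)\in(\pi,2\pi]$ is the unique solution of

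$$\theta+2\arctan\frac{\ell\,\theta}{2N}=2\pi ,\tag{7}$$

and

$$\ell=\frac{2\epsilon^2}{\gamma^2(1+2\Phi)},\qquad \Phi=\frac1\gamma\int_0^\infty e^{-\gamma t}\,\frac{J_1(2Ct)^2}{t^2}\,dt ,\tag{8}$$

with $J_1$ the Bessel function. Equation (7) is the quantization condition for diffusion on a ring with a slow bond (cf. Ref. [17]). The bond has the same resistance as $\ell$ sites of clean chain.

**Main result.** *For all $N\ge3$, $\gamma>0$ and $\epsilon$ with $\gamma N+|\epsilon|\ge C$,*

$$\tau=\max\{\tau_{\rm trap},\tau_{\rm diff}\}\left[1+O\!\left(\frac1N+\frac{C}{\gamma N+|\epsilon|}\right)\right].\tag{9}$$

*For all values of the parameters,*

$$c^{-1}\le\frac{\tau}{\gamma^{-1}+\tau_{\rm trap}+\tau_{\rm diff}}\le c .\tag{10}$$

*For $|\epsilon|\ge\max\{\gamma N,C\}$, the prefactor is also determined at each finite $N$:*

$$\tau=\frac{N-1}{N}\,\frac{\epsilon^2}{4\gamma C^2}\left[1+O\!\left(\frac C{|\epsilon|}+\frac{\gamma^2N}{\epsilon^2}\right)\right].\tag{11}$$

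The proof occupies Secs. III B–III F.

### B. Reduction to a random walk in real space

We equip matrices with the Hilbert–Schmidt product, for which $\mathcal A$ is self-adjoint, and we identify a function $f_n$ with a diagonal matrix. Since $H$ is real and symmetric, $\mathcal A$ exchanges symmetric and antisymmetric matrices.

For $r>0$, define the symmetric stochastic matrix

$$P^{(r)}_{nm}=r\int_0^\infty e^{-rt}\,|\langle n|e^{-\mathrm iHt}|m\rangle|^2\,dt .\tag{12}$$

It describes successive position measurements made at rate $r$. Equivalently, $P^{(r)}f=\Pi\,r(r+\mathrm i\mathcal A)^{-1}f$. The part of the resolvent that is odd in $\mathcal A$ produces a matrix with zero diagonal, so

$$\langle f,(1-P^{(r)})f\rangle=\Big\langle f,\frac{\mathcal A^2}{r^2+\mathcal A^2}\,f\Big\rangle .\tag{13}$$

Let $g(r)\in(0,1]$ be the smallest eigenvalue of $1-P^{(r)}$ on functions of zero mean. By Eq. (13), $g(r)$ is continuous and nonincreasing, while $r^2g(r)$ is nondecreasing. Write $P=P^{(\gamma)}$ and $\Theta=1/g(\gamma)$. We claim that

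$$\gamma\tau\ge1,\qquad|\gamma\tau-\Theta|\le7 .\tag{14}$$

Let $\mathcal LX=zX$ with $X\neq0$ traceless. Then $-\mathrm{Re}\,z\,\|X\|^2=\gamma\|(1-\Pi)X\|^2$, which gives $\gamma\tau\ge1$.

We next show that slow eigenvalues are real, by an argument of the kind used for overdamped vibrations [18]. Split $X=X_s+X_a$ into its symmetric and antisymmetric parts. They satisfy

$$zX_s=-\mathrm i\mathcal AX_a-\gamma(1-\Pi)X_s,\qquad zX_a=-\mathrm i\mathcal AX_s-\gamma X_a .$$

Take scalar products with $X_s$ and $X_a$, respectively. The imaginary parts give

$$\mathrm{Im}\,z\,\|X_s\|^2=-\mathrm{Re}\langle X_s,\mathcal AX_a\rangle=\mathrm{Im}\,z\,\|X_a\|^2 .$$

If $z$ is not real, then $\|X_a\|^2=\|X\|^2/2$. Since $X_a$ is off-diagonal, this implies $-\mathrm{Re}\,z\ge\gamma/2$.

Now let $z=-\gamma x$ with $0\le x<1$, and put $r=\gamma(1-x)$. The eigenvalue equation reads $(r+\mathrm i\mathcal A)X=\gamma\Pi X$. It has a nonzero traceless solution if and only if $(1-P^{(r)})f=xf$ has a nonzero solution of zero mean. The correspondence is $f=\Pi X$ and $X=\gamma(r+\mathrm i\mathcal A)^{-1}f$. Every such $x$ obeys $x\ge g(r)\ge1/\Theta$. Together with the bound on nonreal eigenvalues, this gives $\gamma\tau\le\max\{\Theta,2\}$.

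Conversely, suppose that $\Theta\ge8$ and set $x_1=1/(\Theta-4)$. Then

$$g\big(\gamma(1-x_1)\big)\le\frac1{\Theta(1-x_1)^2}\le\frac1{\Theta(1-2x_1)}\le x_1 .$$

By continuity, $g(\gamma(1-x))=x$ has a root in $(0,x_1]$, so $\gamma\tau\ge\Theta-4$. If $\Theta<8$, the bound $\gamma\tau\ge1$ suffices. This proves Eq. (14).

### C. Variational principle for currents

Let $h_n$ be a real function on the bonds $(n,n+1)$. Define $(\nabla f)_n=f_{n+1}-f_n$, $(\partial h)_n=h_n-h_{n-1}$, and

$$\mathcal J(h)=\sum_nh_n\big(|n\rangle\langle n+1|-|n+1\rangle\langle n|\big).$$

Since $\mathcal Af=-\mathcal J(\nabla f)$, Eq. (13) becomes

$$1-P=\nabla^{\top}M\nabla,\qquad M=\mathcal J^{\top}(\gamma^2+\mathcal A^2)^{-1}\mathcal J .\tag{15}$$

The positive matrix $M$ is a nonlocal conductance.

For a positive operator $\mathsf K$ and a vector $x$ in the range of $L$, the minimum of $\langle y,\mathsf Ky\rangle$ subject to $Ly=x$ is $\langle x,(L\mathsf K^{-1}L^\top)^{-1}x\rangle$. We use this identity twice. With $L=\partial=-\nabla^\top$, it gives Thomson's principle,

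$$\Theta=\max_{\phi}\ \min_{h:\ \partial h=\phi}Q(h),\qquad Q(h)=\langle h,M^{-1}h\rangle ,\tag{16}$$

where $\phi$ has zero mean and $\|\phi\|=1$.

With $L=\mathcal J^\top$, it shows that $4Q(h)$ is the minimum of $\gamma^2\|Y\|^2+\|\mathcal AY\|^2$ over real antisymmetric $Y$ with $Y_{n,n+1}=h_n$. Writing $Y=\mathcal J(h)+Z$, we obtain

$$Q(h)=\frac{\gamma^2}2\|h\|^2+B(h),\qquad B(h)=\frac14\min_Z\Big\{\gamma^2\|Z\|^2+\|\mathcal A\mathcal J(h)+\mathcal AZ\|^2\Big\}.\tag{17}$$

Here $Z$ is real and antisymmetric, with vanishing nearest-neighbor entries. As $B$ is a nonnegative quadratic form, $\sqrt B$ obeys the triangle inequality.

With $\phi=\partial h$, direct multiplication gives

$$\begin{aligned}\mathcal A\mathcal J(h)={}&\sum_n\phi_n\big(2|n\rangle\langle n|-|n-1\rangle\langle n+1|-|n+1\rangle\langle n-1|\big)\\&+\epsilon h_{-1}\big(|{-1}\rangle\langle0|+|0\rangle\langle-1|\big)-\epsilon h_0\big(|0\rangle\langle1|+|1\rangle\langle0|\big).\end{aligned}\tag{18}$$

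The first line has norm at most $\sqrt8\,\|\phi\|$. Choosing $Z=0$ therefore yields

$$\sqrt{B(h)}\le\sqrt2\,\|\partial h\|+|\epsilon|\sqrt{(h_{-1}^2+h_0^2)/2}\,.\tag{19}$$

By reflection symmetry, $\Theta=\max\{\Theta_+,\Theta_-\}$, where $\Theta_+$ and $\Theta_-$ are given by Eq. (16) with $\phi$ even and odd, respectively.

### D. Even modes: escape from the defect

Set

$$a=\frac{\gamma^2}{8\sin^2(\pi/N)},\qquad b=\frac{N-1}N\,\frac{\epsilon^2}4,\qquad\bar a=\frac{\gamma^2(N+1)}{24},$$

and note that $\bar a=O(a/N)$. Let $v$ be the unit vector proportional to $\delta_{n0}-1/N$.

Equations (12) and (4) give, for $|\epsilon|>2$,

$$1-P_{00}=1-\iint\frac{\gamma^2\,d\eta_0(E)\,d\eta_0(E')}{\gamma^2+(E-E')^2}\le1-w^2\le\frac4{(|\epsilon|-2)^2}.\tag{20}$$

Since $\langle v,(1-P)v\rangle=(1-P_{00})N/(N-1)$, we find $\sqrt{\Theta_+}\ge\sqrt b-1$. For $|\epsilon|\le2$ this inequality is trivial.

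For an upper bound, let $\phi$ be even and choose the solution of $\partial h=\phi$ with zero mean. It satisfies $h_n=-h_{-n-1}$, so $h_0=-h_{-1}=\phi_0/2$. Moreover $\frac{\gamma^2}2\|h\|^2=\langle\phi,G\phi\rangle$, where $G=\frac{\gamma^2}{2}(\nabla^\top\nabla)^{-1}$ acts on functions of zero mean. Fourier transformation gives $\|G\|=a$ and $\langle v,Gv\rangle=\bar a$. Equations (17) and (19) then imply

$$\sqrt b-1\le\sqrt{\Theta_+}\le\sqrt\Lambda+\sqrt2 ,\tag{21}$$

where $\Lambda$ is the largest eigenvalue of $G+b\,vv^\top$.

If $\Lambda>a$, it satisfies

$$1=b\,\langle v,(\Lambda-G)^{-1}v\rangle\le\frac b\Lambda\Big(1+\frac{\bar a}{\Lambda-a}\Big),$$

that is, $(\Lambda-a)(\Lambda-b)\le b\bar a$. We also have $\Lambda\le a+b$ in all cases. Therefore

$$\Lambda\le\begin{cases}\max\{a,b\}+2\bar a,&b\le a/2\ \text{ or }\ b\ge2a,\\ 3a,&a/2<b<2a.\end{cases}\tag{22}$$

### E. Odd modes: transport across the defect

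If $\phi$ is odd, then $\phi_0=0$, so the two bonds adjacent to the defect carry the same current $j$. Let $\mathbf 1$ be the uniform unit current, and define

$$R_N=B(\mathbf 1),\qquad\ell_N=2R_N/\gamma^2 .$$

The current $h-j\mathbf 1$ vanishes on those two bonds. Equation (19) and the triangle inequality thus give

$$\big|\sqrt{B(h)}-|j|\sqrt{R_N}\big|\le\sqrt{B(h-j\mathbf 1)}\le\sqrt2\,\|\phi\| .$$

The defect strength has disappeared from the error term, which is the reason why our estimates are uniform. Inserting this bound in Eqs. (16) and (17), we obtain

$$\Big|\sqrt{\Theta_-}-\sqrt{\tfrac12\gamma^2F(\ell_N)}\Big|\le\sqrt2,\qquad F(l)=\max_{\phi\ \rm odd}\ \min_{\partial h=\phi}\big(\|h\|^2+l\,j^2\big).\tag{23}$$

By Thomson's principle, $1/F(l)$ is the lowest odd eigenvalue of a classical ring. Its resistances equal one, except on the two bonds at the defect, where they equal $1+l/2$. Appendix B shows that, for all $l\ge0$,

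$$F(l)=\frac{N^2}{\theta(l)^2}\big[1+O(1/N)\big],\qquad F(l)\le\frac{N^2}4,\qquad|\theta'(l)|\le\frac{2\pi}{N+l}.\tag{24}$$

Appendix A computes the resistance of the defect and shows that, for $N\ge8$,

$$\ln\frac{N+\ell_N}{N+\ell}=O\Big(\frac1N+\frac1{\gamma N}\Big).\tag{25}$$

It follows that $\theta(\ell_N)-\theta(\ell)=O(1/N+1/(\gamma N))$. For $N<8$ the same estimate holds simply because $\theta$ is bounded. With $T_d=\gamma\tau_{\rm diff}=\gamma^2N^2/2\theta^2$, we conclude that

$$\Theta_-=T_d+O\big(1+\sqrt{T_d}+T_d/N\big).\tag{26}$$

### F. Competition between the two time scales

Let $T=\max\{\epsilon^2/4,T_d\}$. Note that $\sqrt T$ is within constant factors of $\gamma N+|\epsilon|$. We now show that

$$\Theta=T+O\big(1+\sqrt T+T/N\big).\tag{27}$$

The lower bound follows from Eqs. (21) and (26). For the upper bound, it remains to control $\Lambda$. Since $\theta\le2\pi$, we have $a\le T_d[1+O(1/N)]$. In the first case of Eq. (22), this gives $\Lambda\le T[1+O(1/N)]$.

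In the second case, $\epsilon^2>2a\ge\gamma^2N^2/4\pi^2$. Equation (8) gives $\Phi\le c/\gamma$, so

$$0<\theta-\pi=2\,\mathrm{arccot}\frac{\ell\theta}{2N}\le\frac{4N}{\pi\ell}=O\Big(\frac1N+\frac1{\gamma N}\Big).$$

Thus $4a=T_d+O(\sqrt{T_d}+T_d/N)$, and $\Lambda\le3a$ is again within the required bound. This proves Eq. (27).

Equations (14) and (27) give Eq. (9) and the upper bound in Eq. (10). For the lower bound in Eq. (10), we have $\Theta_-\ge a\ge T_d/4$ because $B\ge0$. We combine this with Eq. (21), with $b\ge\epsilon^2/6$, and with $\gamma\tau\ge\max\{1,\Theta-7\}$.

Finally, suppose that $|\epsilon|\ge\gamma N$. Then $b\ge\gamma^2N^2/6$, whereas $a\le\gamma^2N^2/32$ and $\frac12\gamma^2F\le\gamma^2N^2/8$. Equations (21)–(23) give

$$\sqrt b-1\le\sqrt\Theta\le\sqrt{b+2\bar a}+\sqrt2 .$$

With Eq. (14), this proves Eq. (11).

### G. Comparison with approximate descriptions

Consider a limit in which $N\to\infty$ and $(\gamma N+|\epsilon|)/C\to\infty$. Whenever $|\epsilon|$ is comparable to $\gamma N$, the estimate of Sec. III F shows that $\theta\to\pi$. The two times in Eq. (6) therefore cross at

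$$\epsilon_c=\frac{\sqrt2}{\pi}\,\gamma N ,\tag{28}$$

independently of $C$. In particular, $\tau/\tau_{\rm trap}\to1$ if and only if $\liminf|\epsilon|/\epsilon_c\ge1$. Table I lists the resulting regimes. Equation (7) interpolates between its first two rows, which for fixed $\gamma/C$ meet at $\lvert\epsilon\rvert/C$ of order $\sqrt N$.

| Regime | Limiting process | Leading behavior of $\tau$ |
|---|---|---|
| $\ell\ll N$ | diffusion around the ring | $\gamma N^2/(8\pi^2C^2)$ |
| $\ell\gg N$, $\lvert\epsilon\rvert<\epsilon_c$ | diffusion along the ring cut at the defect | $\gamma N^2/(2\pi^2C^2)$ |
| $\lvert\epsilon\rvert>\epsilon_c$ | escape from the bound state | $\epsilon^2/(4\gamma C^2)$ |

*TABLE I. Relaxation regimes of a long ring.*

The first row agrees with the known gap of the clean ring [3,4]. For $N=3$, Eq. (11) gives $\tau\simeq\epsilon^2/(6\gamma C^2)$, the value found in Ref. [1]. It extends that value to every $N$ without the kinetic approximation.

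The kinetic equation of Ref. [1] is governed by the overlap matrix

$$W_{\nu\mu}=\sum_n|\xi_n^\nu|^2|\xi_n^\mu|^2,$$

where $\xi^\nu$ are the eigenvectors of $H$. Write $W=\Xi\,\Xi^\top$ with $\Xi_{\nu n}=|\xi^\nu_n|^2$. For $\epsilon\ne0$, Eq. (12) gives $P^{(r)}\to\Xi^\top\Xi$ as $r\to0$, and this matrix has the same spectrum as $W$. The kinetic rate is thus $\mu_2=\gamma\,g(0^+)$. Replacing $g(\gamma)$ by $g(0^+)$ discards the diffusion time. For example, the parameters of Fig. 5 of Ref. [1] are $N=501$, $\epsilon=20C$ and $\gamma N=200C$, for which Eq. (6) gives $\tau_{\rm diff}>5\tau_{\rm trap}$. That figure follows the populations of individual modes, which need not reveal the slowest decay.

The strong-noise approximation [10–12] assigns to each bond at the defect the rate $2\gamma C^2/(\gamma^2+\epsilon^2)$. This corresponds to setting $\Phi=0$ in Eq. (8). The additional term $2\Phi$ describes coherent tunneling past the defect, which is of the same order in $\epsilon$ as hopping through it. For $\gamma\ll C$ one has $\Phi\simeq8C/(3\pi\gamma)$, so tunneling dominates and $\ell\simeq3\pi\epsilon^2/(8\gamma C)$.

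## IV. LARGE-DEVIATION APPROACH

We now turn to the kinetic model itself, a random walk among the modes with rates $\gamma W_{\nu\mu}$. The scaled cumulant generating function $\lambda_K(s)$ of its number of jumps is the largest eigenvalue of the tilted generator [1,19]

$$W_K(s)=\gamma\big[e^{-s}W+(1-e^{-s})\,\mathrm{diag}\,W-1\big].\tag{29}$$

Fix $\epsilon\neq0$ and let $N\to\infty$. Let $\pi_{\rm loc}$ be the projector on the localized mode, and $\pi_{\rm band}$ the projector on the vector that is uniform over the other $N-1$ modes. Appendix C proves that, in operator norm,

$$\|W-\mathcal I\,\pi_{\rm loc}-\pi_{\rm band}\|\to0,\qquad\|\mathrm{diag}\,W-\mathcal I\,\pi_{\rm loc}\|\to0 .\tag{30}$$

Consequently $W_K(s)/\gamma+1$ differs from $\mathcal I\pi_{\rm loc}+e^{-s}\pi_{\rm band}$ by a matrix of vanishing norm. All these matrices are symmetric, so their eigenvalues converge as well:

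$$\lim_{N\to\infty}\mu_2=\gamma(1-\mathcal I),\qquad\lim_{N\to\infty}\lambda_K(s)=\gamma\big(\max\{e^{-s},\mathcal I\}-1\big).\tag{31}$$

The limiting function has a kink at

$$s_*=-\ln\frac{|\epsilon|(\epsilon^2+2C^2)}{(\epsilon^2+4C^2)^{3/2}} .\tag{32}$$

By convexity, the derivatives converge for $s\ne s_*$, and the limiting activity $-\lambda_K'$ drops from $\gamma\mathcal I$ to zero at $s_*$. The leading eigenvector, normalized in $\ell^2$, approaches the uniform band vector for $s<s_*$ and the localized mode for $s>s_*$. This is a first-order dynamical phase transition in the sense of Ref. [20], and it occurs for every nonzero defect strength.

For strong defects, $s_*\simeq4C^2/\epsilon^2$. For $\epsilon=20C$, Eq. (32) gives $s_*\simeq0.0099$, in agreement with the crossover at $s\simeq0.01$ reported in Ref. [1].

The conjecture of Ref. [1] also holds at fixed $N$. As $|\epsilon|\to\infty$, one eigenvector of $H$ tends to $|0\rangle$, and the others tend to those of the open chain on the remaining sites. Hence $W\to1\oplus W^{\rm open}$. The matrix $W^{\rm open}$ is doubly stochastic, and its entries are positive because no eigenvector of an open chain vanishes at an end site. It follows that $\lambda_K(s)\to\max\{0,\lambda^{\rm open}_K(s)\}$. By the Perron–Frobenius theorem, $\lambda_K^{\rm open}$ is analytic, vanishes at $s=0$ and has strictly negative slope. The limit therefore has a kink at $s=0$.

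## V. CONCLUSIONS

We have determined the relaxation time of a dephased ring with a linear defect directly from the Lindblad equation. The defect acts both as a trap and as a resistor. Trapping produces the $\epsilon^{-2}$ rate of Ref. [1], but in long rings it controls the gap only for $|\epsilon|\geq\sqrt2\gamma N/\pi$. Below this threshold relaxation is diffusive. The defect then lengthens the relaxation time by a factor between one and four, given by Eqs. (7) and (8). For the kinetic walk, we obtained the limiting gap and large-deviation function in closed form and proved a first-order transition for every $\epsilon\ne0$.

When $\gamma N$ and $|\epsilon|$ are both at most of order $C$, our result shows that $\tau$ is of order $1/\gamma$ but does not give the prefactor. The large-deviation results concern the kinetic walk, not the quantum trajectories at finite $\gamma$. Nonlinear defects lie outside the present method, which relies on the closed equation (5).

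## APPENDIX A: RESISTANCE OF THE DEFECT

We prove Eq. (25). The definitions of $P$, $M$, $Q$ and $B$ carry over to the infinite chain, with Hilbert–Schmidt matrices and square-summable currents. Since $\mathcal A$ is bounded, $M$ has a bounded inverse. By Eq. (18), formula (17) also defines $B(h)$ for every bounded $h$ with $\partial h\in\ell^2$, and Eq. (19) remains valid. We write $R_\infty=B(\mathbf 1)$ for the infinite chain.

*From the ring to the line.* Equation (18) gives $\mathcal A\mathcal J(\mathbf 1)=\epsilon S$, where $S$ is supported on the sites $-1,0,1$. For $N\ge8$, choose a function $0\le\chi\le1$ that equals one for $|n|\le1$, vanishes for $|n|\ge N/4$, and has slope at most $8/N$.

Let $Z$ be the minimizer in Eq. (17) for $h=\mathbf 1$ in either geometry, with minimum $R$. The matrix $\chi Z\chi$ is admissible in both geometries and has the same commutator with $H$ in both. Moreover,

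$$\epsilon S+\mathcal A(\chi Z\chi)=\chi(\epsilon S+\mathcal AZ)\chi+[H,\chi]Z\chi+\chi Z[H,\chi].$$

The operator norm of $[H,\chi]$ is at most $16/N$, and $\|Z\|\le2\sqrt R/\gamma$. Hence each of $\sqrt{R_N}$ and $\sqrt{R_\infty}$ is at most $1+c/(\gamma N)$ times the other.

It is now enough to show that

$$R_\infty=\frac{\epsilon^2}{1+2\Phi}+O(\gamma+\gamma^2).\tag{A1}$$

Indeed, this says that $2R_\infty/\gamma^2=\ell+O(1+1/\gamma)$, and Eq. (25) follows. From here on we work on the infinite chain.

*Conductance for a step.* Let $f_n=\frac12\mathrm{sgn}(n)$ and $d=\nabla f$. Thus $d$ equals $1/2$ on the two bonds at the defect and vanishes elsewhere. Define $\sigma=\langle d,Md\rangle$.

We have $\mathcal J(d)=(|0\rangle\langle o|-|o\rangle\langle0|)/\sqrt2$, with $|o\rangle=(|1\rangle-|{-1}\rangle)/\sqrt2$. The odd vector $|o\rangle$ does not feel the defect, and its spectral measure is $\eta_{\rm sc}$. Since $|0\rangle$ is even, the cross terms vanish, and

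$$\sigma=\iint\frac{d\eta_0(E)\,d\eta_{\rm sc}(E')}{\gamma^2+(E-E')^2}=\sigma_1+\sigma_2 .$$

Here $\sigma_1$ and $\sigma_2$ come from the atom and the continuous part of Eq. (3), respectively.

The Fourier transform of $\eta_{\rm sc}$ is $J_1(2t)/t$, so

$$\Phi=\iint\frac{d\eta_{\rm sc}(E)\,d\eta_{\rm sc}(E')}{\gamma^2+(E-E')^2}.$$

This gives $\Phi\ge1/(\gamma^2+16)$, while Eq. (8) gives $\Phi\ge c/\gamma$ for $\gamma\le1$. Together with Eq. (3), we obtain

$$\frac1\Phi=O(\gamma+\gamma^2),\qquad\epsilon^2\le\frac{2\Phi}{\sigma_2}\le\epsilon^2+4 .\tag{A2}$$

Suppose that $|\epsilon|\ge4$. In $\sigma_1$ we average the integrand over $\pm E'$, which turns it into

$$\frac{w}{y-4E_{\rm loc}^2E'^2/y},\qquad y=\gamma^2+E_{\rm loc}^2+E'^2 .$$

The denominator lies within $8$ of $\gamma^2+\epsilon^2$, and $1\le1/w\le1+2/\epsilon^2$. Hence $1/\sigma_1=\epsilon^2+O(1+\gamma^2)$. The ratio $(1+2\Phi)/(\sigma_1+\sigma_2)$ lies between $1/\sigma_1$ and $2\Phi/\sigma_2$. Using Eq. (A2), we find

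$$\frac1\sigma=\frac{\epsilon^2}{1+2\Phi}+O(\gamma+\gamma^2).\tag{A3}$$

For $|\epsilon|<4$, both $1/\sigma$ and $\epsilon^2/(1+2\Phi)$ are $O(1/\Phi)$, so Eq. (A3) holds in that case too.

*Current generated by the step.* Let $u=Md/\sigma$. Reflection symmetry and $\langle d,u\rangle=1$ give $u_k=u_{-k-1}$ and $u_0=u_{-1}=1$. By Plancherel's theorem,

$$P_{nm}=\frac\gamma{2\pi}\int|\mathcal G_{nm}(E+\mathrm i\gamma/2)|^2\,dE,\qquad\mathcal G(z)=(H-z)^{-1}.$$

For $n\le0\le m$ one has $\mathcal G_{nm}=\mathcal G_{00}\,\zeta^{m-n}$, where $\zeta+1/\zeta=-z$ and $|\zeta|<1$. Taking imaginary parts gives $\gamma/2\le1/|\zeta|-|\zeta|$, and hence $|\zeta|^2\le x_*=1/(1+\gamma/2)$. For such $n$ and $m$, therefore,

$$P_{nm}=p_{m-n},\qquad0\le p_{l+1}\le x_*\,p_l .$$

Apply Eq. (15) to $f_n\max\{1-|n|/L,0\}$ and let $L\to\infty$. The gradients converge to $d$ in $\ell^2$, so $\sigma\,\partial u=-(1-P)f$. For $k\ge1$ this reads

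$$\sigma(u_{k-1}-u_k)=y_k,\qquad y_k=\tfrac12p_k+\sum_{l>k}p_l .$$

We have $y_{k+1}\le x_*y_k$, and $u_k\to0$ because $u\in\ell^2$. It follows that $\sum_{k\ge1}y_k=\sigma$ and that $0\le u_k\le x_*^k$ for $k\ge0$. In addition, $y_1\le\sum_{l\ge1}p_l=(1-P_{00})/2$. Consequently,

$$\sum_ku_k\le2+\frac4\gamma,\qquad\|\partial u\|^2=\frac2{\sigma^2}\sum_{k\ge1}y_k^2\le\frac{1-P_{00}}\sigma=O(\gamma+\gamma^2).\tag{A4}$$

The last step uses Eq. (A2) and the bound $1-P_{00}\le c/(\epsilon^2+4)$, which follows from Eq. (20).

*From conductance to resistance.* Let $h$ be finitely supported, with $h_{-1}=h_0=1$. Then

$$\langle u,M^{-1}(h-u)\rangle=\langle d,h-u\rangle/\sigma=0,$$

so $Q(h)=1/\sigma+Q(h-u)$. In terms of $B$,

$$B(h)=\frac1\sigma+B(h-u)-\frac{\gamma^2}2\sum_ku_k(2h_k-u_k).$$

Now let $h\to\mathbf 1$ pointwise, with $0\le h\le1$ and $\|\partial h\|\to0$. By Eq. (19), $B(h)\to R_\infty$ and $B(h-u)\le2\|\partial h-\partial u\|^2$. Therefore

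$$|R_\infty-1/\sigma|\le2\|\partial u\|^2+\gamma^2\sum_ku_k .$$

Together with Eqs. (A3) and (A4), this proves Eq. (A1).

## APPENDIX B: SLOWEST ODD MODE OF THE CLASSICAL RING

We prove Eq. (24). Take $f_0=0$ and $f_n=\sin[q(N/2-n)]$ for $1\le n\le N-1$. This odd function is an eigenvector with eigenvalue $4\sin^2(q/2)$, provided that

$$\frac{f_1}{1+l/2}=f_1-\sin\frac{qN}2 .$$

The condition is met when

$$qN+2\,\mathrm{arccot}\Big(\frac2{l\sin q}+\tan\frac q2\Big)=2\pi ,$$

where the arccotangent is taken to be zero for $l=0$. By continuity there is a root with $\pi/N<q\le2\pi/N$. The corresponding $f$ is positive for $1\le n<N/2$, so it is the lowest odd mode by the Perron–Frobenius theorem. Thus $F(l)=1/[4\sin^2(q/2)]\le N^2/4$.

The arccotangent is 1-Lipschitz, and $|\arctan(\alpha x)-\arctan x|\le\frac12|\ln\alpha|$ for $\alpha>0$. Hence

$$qN+2\arctan(lq/2)=2\pi+O(1/N),$$

uniformly in $l$. The left side has derivative at least one with respect to $qN$. Comparison with Eq. (7) gives $qN=\theta(l)+O(1/N)$, which is the first statement of Eq. (24). The last statement follows by differentiating Eq. (7):

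$$\theta'(l)=-\frac{\theta}{N+l+l^2\theta^2/4N}.$$

## APPENDIX C: OVERLAP MATRIX OF A LONG RING

We prove Eq. (30) for fixed $\epsilon\ne0$. The bound state of the infinite chain, truncated to the ring, is an approximate eigenvector with a residual that is exponentially small in $N$. Its energy lies at a fixed distance from the band, and the ring has at most one eigenvalue outside the band. The localized mode of the ring therefore converges to this state in $\ell^2$, and $W_{\rm loc,loc}\to\mathcal I$.

Every other eigenvector is real up to a phase and has energy $-2\cos k$ with $0\le k\le\pi$. The values $\xi_0,\dots,\xi_N=\xi_0$ obey the free recursion, so

$$\xi_n=2\cos(kl)\,\xi_{n+l}-\xi_{n+2l}\qquad(0\le n\le n+2l\le N).$$

Thus $\xi_n^2\le5(\xi_{n+l}^2+\xi_{n+2l}^2)$. For $n\le N/2$, summing over $1\le l\le N/4$ gives $\xi_n^2\le10/\lfloor N/4\rfloor$. Reflection extends this bound to all $n$.

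Hence $W_{\nu\mu}\le c/N$ whenever at least one index belongs to the band. This proves the second statement of Eq. (30). It also shows that the block coupling the localized mode to the band has norm $O(N^{-1/2})$.

It remains to treat the band block. For $0<k<\pi$, parity implies

$$\xi_n^2\propto1\pm\cos[k(2n-N)]\qquad(0\le n<N).$$

We use the bound $\big|\sum_{n=0}^{N-1}\cos[\alpha(2n-N)]\big|\le1/|\sin\alpha|$. Let $\delta=N^{-2/3}$. If $\sin k$, $\sin k'$ and $|\sin(k\pm k')|$ all exceed $\delta$, the corresponding entry of $W$ is

$$\frac1N\Big[1+O\Big(\frac1{N\delta}\Big)\Big].$$

By interlacing, only $O(\delta N^2)$ pairs of modes violate these conditions, and their entries are $O(1/N)$. The squared Hilbert–Schmidt distance between the band block and $\pi_{\rm band}$ is therefore $O(\delta+(N\delta)^{-2})=O(N^{-2/3})$. This completes the proof of Eq. (30).

## REFERENCES

[1] D. Das, A. Gambassi, S. Iubini, and S. Lepri, Dephasing-induced relaxation in tight-binding chains with linear and nonlinear defects, arXiv:2602.22878.

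[2] H. Haken and G. Strobl, Z. Phys. **262**, 135 (1973).

[3] M. Esposito and P. Gaspard, J. Stat. Phys. **121**, 463 (2005).

[4] M. Žnidarič, Phys. Rev. E **92**, 042143 (2015).

[5] M. V. Medvedyeva, F. H. L. Essler, and T. Prosen, Phys. Rev. Lett. **117**, 137202 (2016).

[6] E. N. Economou, *Green's Functions in Quantum Physics* (Springer, Berlin, 2006).

[7] A. Acharya, L. Giuggioli, and S. Gupta, J. Stat. Mech. (2026) 043102.

[8] S. Roy, A spectral viewpoint on the single defect tight-binding chain, arXiv:2607.29467.

[9] C. Ong, T. L. M. Lezama, R. Moessner, and M. Haque, Local noise induces ultraslow-spreading probability plateaus in localized chains, arXiv:2612.22596.

[10] S. Hoyer, M. Sarovar, and K. B. Whaley, New J. Phys. **12**, 065041 (2010).

[11] M. Žnidarič and M. Horvat, Eur. Phys. J. B **86**, 67 (2013).

[12] A. V. Thomas, S. Banerjee, and T. Mishra, Onset of subdiffusion in dephased quasiperiodic lattices, arXiv:2611.26082.

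[13] J. Fröhlich and J. Schenker, Quantum Brownian motion induced by thermal noise in the presence of disorder, arXiv:1506.01921.

[14] M. Hofmann and B. Drossel, New J. Phys. **23**, 103025 (2021).

[15] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, Washington, 1984).

[16] T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, Berlin, 2012).

[17] T. Franco, P. Gonçalves, and A. Neumann, Ann. Inst. H. Poincaré Probab. Stat. **49**, 402 (2013).

[18] R. J. Duffin, J. Rational Mech. Anal. **4**, 221 (1955).

[19] V. Lecomte, C. Appert-Rolland, and F. van Wijland, J. Stat. Phys. **127**, 51 (2007).

[20] J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk, and F. van Wijland, Phys. Rev. Lett. **98**, 195702 (2007).
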